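# Equivariant Riemann–Roch at every prime and without completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a complex algebraic group $G$, Edidin and Graham described the completions of $G_0(G,X)\otimes\mathbb C$ at maximal ideals of the representation ring by cycles on fixed loci. We treat all higher $G$-groups, for any affine group scheme of finite type over any field acting on a possibly singular algebraic space. We prove an integral nonabelian localization theorem at every prime of $R(G)$, and a Riemann–Roch theorem at every prime of $R(G)\otimes\mathbb Q$. We then show that the Riemann–Roch series converge. This leads to a description of $G_n(G,X)\otimes\mathbb Q$ itself by higher cycles, with neither completion nor localization.

## 1. Introduction

Throughout, $k$ is any field, a *space* is a separated algebraic space of finite type over $k$, and $G$ is an affine group scheme of finite type over $k$. For a $G$-space $X$ put $\mathcal X=[X/G]$. The group $G_n(G,X)=G_n(\mathcal X)$ is the $n$-th $K$-group of equivariant coherent sheaves, and $R(G)$ is the representation ring. Both are integral unless a subscript indicates a field of coefficients. We write $CH_i(\mathcal X,n)$ for the equivariant higher Chow groups [EG98], $CH_*$ for their direct sum over $i$, and
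$$\widehat{CH}(\mathcal X,n)_\Omega=\prod_i \bigl(CH_i(\mathcal X,n)\otimes\Omega\bigr).$$

### 1.1. Previous results

Let $k=\mathbb C$, and let $h\in G$ be semisimple with centralizer $Z$. Edidin and Graham [EG08] proved that the completion of $G_0(G,X)_{\mathbb C}$ at the maximal ideal defined by $h$ is isomorphic to $\widehat{CH}([X^h/Z],0)_{\mathbb C}$. They deduced this from a nonabelian completion theorem comparing $(G,X)$ with $(Z,X^h)$. They asked for versions for higher $K$-theory, for integral or rational coefficients, for arbitrary primes, and over arbitrary fields. The best later results that I know are the following.

* Krishna [Kr1] proved a higher Riemann–Roch isomorphism at the augmentation ideal for smooth quasi-projective $X$. In [Kr2] he extended it to maximal ideals of $R(G)_{\mathbb Q}$ with connected support, for $G$ connected and $k$ algebraically closed of characteristic $0$.
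* Following Tabuada–Van den Bergh [TV] and Carlsson–Joshua [CJ], Krishna and Nath [KN] identified the *derived* completion of equivariant $G$-theory at the augmentation ideal with Borel $G$-theory, for all spaces. For $k$ algebraically closed of characteristic $0$, they treated all maximal ideals of $R(G)\otimes k$. Khan and Ravi [KR] identified rational Borel $G$-theory with higher Chow groups; see also [CJP]. These results concern completed spectra. Their homotopy groups can differ from the adic completions of the groups $G_n$, as an integral example in [Kr3] shows.
* For actions with finite stabilizers, descriptions without completion are known [To, VV1, KS].

### 1.2. Local results

Over a general field we need a substitute for semisimple elements. Let $\Omega$ be an algebraically closed field of any characteristic, unrelated to $k$. Let $D=\operatorname{Spec}k[\Omega^\times]$ be the diagonalizable group with character group $\Omega^\times$. Let $\mathcal I\mathcal X$ be the stack of pairs $(\xi,\varphi)$, where $\xi$ is an object of $\mathcal X$ and $\varphi\colon D\to\underline{\operatorname{Aut}}(\xi)$ is a homomorphism.

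Every coherent sheaf on $\mathcal I\mathcal X$ is graded by $\Omega^\times$. On $K$-groups with coefficients in $\Omega$ we therefore have the *twisting automorphism*
$$t(\alpha)=\sum_\lambda\lambda\,\alpha_\lambda .$$
A connected component $\mathcal Z$ of $\mathcal IBG$ has a ring $R(\mathcal Z)=K_0(\mathcal Z)$ and a homomorphism
$$z\colon R(\mathcal Z)\to\Omega,\qquad E\mapsto\sum_\lambda\lambda\operatorname{rank}E_\lambda .$$
We also write $z$ for its composite with $R(G)\to R(\mathcal Z)$. On a module, the subscript $z$ means localization at $\ker z$. Let $\mathcal X_z\subset\mathcal I\mathcal X$ be the preimage of $\mathcal Z$. There is a closed immersion $i\colon\mathcal X_z\to\mathcal X\times_{BG}\mathcal Z$.

For $k=\Omega=\mathbb C$, the components are the stacks $BZ$ attached to the semisimple classes, and $\mathcal X_z=[X^h/Z]$ (Remark 3.2).

**Theorem A (integral nonabelian localization).**

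1. *The assignment $\mathcal Z\mapsto z$ is a bijection from the components of $\mathcal IBG$ to the ring homomorphisms $R(G)\to\Omega$.*
2. *The ring $R(\mathcal Z)_z$ is a localization of an étale $R(G)$-algebra. For all $X$ and $n$, flat pullback and pushforward give isomorphisms*
$$R(\mathcal Z)_z\otimes_{R(G)}G_n(\mathcal X)\xrightarrow{\ \mathrm{res}\ }G_n(\mathcal X\times_{BG}\mathcal Z)_z\xleftarrow{\ i_*\ }G_n(\mathcal X_z)_z .$$

Every prime of $R(G)$ is the kernel of some $z$, for a suitable $\Omega$.

Now let $\operatorname{char}\Omega=0$, and let $\tau$ be the usual equivariant Riemann–Roch map, recalled in §2. Put $\operatorname{ch}_z=\operatorname{ch}\circ\, t$. For $f\in R(\mathcal Z)$ the class $\operatorname{ch}_z(f)$ has constant term $z(f)$. Hence $\tau\circ t$ extends to $G_n(\mathcal X_z)_z$, and we can define
$$\tau_z=\tau\circ t\circ i_*^{-1}\circ\mathrm{res}\colon\ G_n(\mathcal X)\to\widehat{CH}(\mathcal X_z,n)_\Omega .$$

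**Theorem B (formal and convergent Riemann–Roch).** *Let $\mathfrak m_z=\ker(R(G)_\Omega\to\Omega)$.*

1. *For all $X$ and $n$, the map $\tau_z$ induces an isomorphism*
$$\varprojlim_s G_n(\mathcal X)_\Omega/\mathfrak m_z^sG_n(\mathcal X)_\Omega\ \cong\ \widehat{CH}(\mathcal X_z,n)_\Omega .$$
2. *The maps $\tau_z$ commute with proper pushforward and with localization sequences, and $\tau_z(E\alpha)=\operatorname{ch}_z(E)\tau_z(\alpha)$ for vector bundles $E$. If $X$ is smooth and $\mathcal N$ is the normal bundle of $i$, then*
$$\tau_z(\alpha)=\operatorname{ch}_z(\alpha|_{\mathcal X_z})\,\operatorname{ch}_z(\lambda_{-1}\mathcal N^\vee)^{-1}\operatorname{Td}(\mathcal X_z).$$
*These properties determine $\tau_z$ on all invariant closed subspaces of smooth $G$-spaces.*
3. *Let $\Omega=\mathbb C$ and embed $G\subset GL_N$. Let $CH^{an}(\mathcal X_z,n)\subset\widehat{CH}(\mathcal X_z,n)_{\mathbb C}$ consist of the finite sums $\sum f_j\gamma_j$, where $\gamma_j\in CH_*(\mathcal X_z,n)$ and $f_j$ is a convergent power series in the Chern classes of the graded pieces of the standard rank $N$ bundle. Let $\mathcal O_x$ be the ring of holomorphic germs at a point $x$ of $\operatorname{Hom}(R(GL_N),\mathbb C)=\mathbb C^{N-1}\times\mathbb C^\times$. Then the $\tau_z$ induce an isomorphism*
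$$\mathcal O_x\otimes_{R(GL_N)}G_n(\mathcal X)\ \cong\bigoplus_{z\text{ extending }x}CH^{an}(\mathcal X_z,n).$$

Next let $\mathfrak p$ be any prime of $R(G)_{\mathbb Q}$, with residue field $\kappa$. Take $\Omega=\bar\kappa$, and let $z\colon R(G)\to\Omega$ be the natural map. The group $\Gamma=\operatorname{Gal}(\Omega/\kappa)$ acts on $D$, hence on $\mathcal X_z$. It also acts on coefficients, and we use the diagonal action.

Embed $G\subset GL_N$. Choose $f_1,\dots,f_d\in R(GL_N)$ whose images form a transcendence basis of $\kappa$ over $\mathbb Q$ (see §6). Let $u_a\in CH^1(\mathcal Z)_\Omega$ be the degree one part of $\operatorname{ch}_z(f_a)$.

**Theorem C (rational coefficients, arbitrary primes).** *For $M=G_n(G,X)_{\mathbb Q}$, the map $\tau_z$ induces an isomorphism*
$$\varprojlim_s M_{\mathfrak p}/\mathfrak p^sM_{\mathfrak p}\ \cong\ \prod_i\Bigl(CH_i(\mathcal X_z,n)_\Omega\Big/\sum_{a=1}^du_a\,CH_{i+1}(\mathcal X_z,n)_\Omega\Bigr)^\Gamma .$$

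### 1.3. The global result

Let $T$ be a split torus with character lattice $X^*$, and let $Y$ be a $T$-space. Put
$$T^\vee=\operatorname{Hom}(X^*,\mathbb C^\times),\qquad\mathfrak t=\operatorname{Hom}(X^*,\mathbb C),\qquad S=CH^*(BT)_{\mathbb C}=\mathbb C[\mathfrak t].$$
Write $C(Y)=CH_*([Y/T],n)_{\mathbb C}$, and let $\mathcal O_\xi$ be the ring of holomorphic germs at $\xi\in\mathfrak t$. We use $v$ for the variable on $\mathfrak t$.

For $h\in T^\vee$, let $K_h\subset T$ be the common kernel of the characters in $\ker h$, and let $Y^h$ be its reduced fixed locus. Define the subtorus $T_\xi$ in the same way from $\ker\xi$. For $G=T$, Theorem B gives maps $\tau_h\colon G_n(T,Y)\to\mathcal O_0\otimes_SC(Y^h)$.

If $T_\xi$ acts trivially on $Y'$, then $C(Y')$ is obtained from the $T/T_\xi$-equivariant Chow groups by extending scalars from $CH^*(B(T/T_\xi))_{\mathbb C}$ to $S$. The substitution $f(v)\mapsto f(v-\xi)$ fixes the smaller ring. It therefore defines an isomorphism
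$$\sigma_\xi\colon\mathcal O_0\otimes_SC(Y')\to\mathcal O_\xi\otimes_SC(Y').$$
For fixed $h$ and small $\xi$, there is an inclusion $j\colon Y^{he^\xi}\subset Y^h$, and $T_\xi$ acts trivially on $Y^{he^\xi}$ (see §7).

**Definition.** A *bouquet* is a family $\gamma_h\in\mathcal O_0\otimes_SC(Y^h)$, indexed by $h\in T^\vee$, such that for each $h$ and all sufficiently small $\xi$,
$$\operatorname{germ}_\xi(\gamma_h)=j_*\sigma_\xi(\gamma_{he^\xi}).\tag{1.1}$$
For given $h$, let $T'$ be the maximal subtorus of $K_h$, and let $Y^h_\circ\subset Y^h$ be the open locus where $T/T'$ has finite stabilizers. The bouquet is *rational* if, for every $h$, the restriction $\gamma_h|_{Y^h_\circ}$ is a finite sum of terms $f(e^v)c$. Here $f$ is a rational function on $T^\vee$ regular at $1$, and $c$ is a $T/T'$-equivariant higher Chow class.

Let $\mathfrak B_n(Y)$ be the space of rational bouquets. Its definition involves only cycles and functions.

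**Theorem D (Riemann–Roch without completion).**

1. *The map $\alpha\mapsto(\tau_h\alpha)_h$ is an isomorphism $G_n(T,Y)_{\mathbb C}\cong\mathfrak B_n(Y)$. A class is determined by its images $\tau_h\alpha$ at finitely many points $h$ of finite order, which can be chosen independently of $n$.*
2. *For arbitrary $G\subset GL_N$ and $X$, let $T$ be the diagonal torus and $Y=GL_N\times^GX$. Then*
$$G_n(G,X)_{\mathbb C}\cong\mathfrak B_n(Y)^{\mathfrak S_N},\qquad G_n(G,X)_{\mathbb Q}\cong\mathfrak B_n(Y)^{\mathfrak S_N\times\operatorname{Aut}(\mathbb C)} .$$
*Here $\mathfrak S_N$ acts through permutation matrices, and $\operatorname{Aut}(\mathbb C)$ acts on the indices $h$ and on coefficients. These isomorphisms commute with proper pushforward.*

For example, if $Y$ is a point and $n=0$, a bouquet is a holomorphic function $f$ on $T^\vee$, with $\gamma_h=f(he^v)$. The rational bouquets are the Laurent polynomials. If all stabilizers are finite, both conditions are vacuous and $\mathfrak B_n(Y)=\bigoplus_hC(Y^h)$, which is the familiar description by inertia.

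### 1.4. What is new

Theorem A gives the integral, arbitrary-prime and arbitrary-field version of the nonabelian completion theorem requested in [EG08], and it replaces completion by an étale base change. Theorem C solves the problem posed there of describing the completion at an arbitrary prime of $R(G)_{\mathbb Q}$ by cycles. Theorem B(1) extends the combination of [KN] and [KR] to all fields, and applies to the adic completions of the groups themselves. To my knowledge, Theorems B(3) and D are new in this generality even for $k=\mathbb C$ and $n=0$.

I do not give a description by cycles at primes of positive residue characteristic; only Theorem A applies there. The uniqueness statement in B(2) uses boundary maps, so it does not settle the uniqueness conjectures of [EG08] as they are stated.

The main obstacle is that $G_n(G,X)$ need not be finitely generated over $R(G)$. We overcome it by showing that, for a torus, the filtration by stabilizers has zero boundary maps. The same argument proves convergence. Splittings of this kind were used by Duflot [Du] and Allday–Franz–Puppe [AFP] in topology, and by Vezzosi–Vistoli [VV2] and Krishna [Kr1] for regular schemes. Bouquets are modelled on the topological constructions of Duflo–Vergne [DV], Block–Getzler [BG] and Rosu [Ro]. Theorem A(1) is an analogue of Segal's description of primes by their supports [Se]. The twisting map and the reduction to $GL_N$ follow [EG08].

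## 2. Standard facts

**(F1)** Equivariant $G$-theory and higher Chow groups have proper pushforward, flat pullback, localization sequences, homotopy invariance and projective bundle formulas. They do not change on passing to the reduced space [Th1, EG98, Kh, KR]. We have $CH_i(\mathcal X,n)=0$ for $i>\dim\mathcal X$. On a smooth quasi-projective scheme with an action of a smooth affine group, equivariant coherent sheaves have finite equivariant locally free resolutions [Th1].

**(F2)** Let $T$ be a split torus. A nonempty reduced $T$-space has a nonempty invariant open subspace $T/K\times W$, where $T$ acts trivially on $W$ [Th2, Proposition 4.10]. So every $T$-space has a finite stratification by such *slices*, and only finitely many stabilizers occur.

If a character $\chi$ is trivial on $K$, then $1-\chi$ kills the $G$-groups of the slice and $c_1(\chi)$ kills its higher Chow groups. By the localization sequences, a product of annihilators, one for each slice, kills the groups of the whole space.

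**(F3)** The fixed locus of a diagonalizable group is closed. In a smooth space it is smooth, and its normal bundle has no trivial weight [Th3]. For an equivariant closed immersion $i$ of smooth spaces with normal bundle $\mathcal N$, the map $i^*i_*$ is multiplication by $\lambda_{-1}\mathcal N^\vee$ [VV2].

**(F4)** For a space $W$ there is a Riemann–Roch isomorphism $\tau\colon G_n(W)_{\mathbb Q}\to CH_*(W,n)_{\mathbb Q}$. It is induced on Borel–Moore homology by the Chern character of motivic spectra; see [Bl, Ji, De], and [Kh, KR] for algebraic spaces. It commutes with proper pushforward and localization sequences. It satisfies $\tau(E\alpha)=\operatorname{ch}(E)\tau(\alpha)$, and $\tau f^*=\operatorname{Td}(T_f)f^*\tau$ for smooth $f$. For smooth $W$ it equals $\operatorname{ch}(\cdot)\operatorname{Td}(W)$.

As in [EG00], this gives a map $\tau\colon G_n(\mathcal X)\to\widehat{CH}(\mathcal X,n)_{\mathbb Q}$. One pulls a class back to a space that is open in a vector bundle $\mathcal V$ over $\mathcal X$, with complement of large codimension, and applies $\operatorname{Td}(\mathcal V)^{-1}\tau$. This map has the same compatibilities for representable morphisms.

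For a split torus $T'$, decomposition into weights and the projective bundle formula give
$$G_n(BT'\times\mathcal X)=R(T')\otimes G_n(\mathcal X),\qquad CH_*(BT'\times\mathcal X,n)=CH^*(BT')\otimes CH_*(\mathcal X,n).\tag{2.1}$$
Under these identifications $\tau=\operatorname{ch}\otimes\tau$, by the Euler sequence on the projective spaces that approximate $BT'$.

**(F5)** Let $L$ be a product of general linear groups with diagonal torus $T$, and let $Y$ be an $L$-space. Write $I_L$ for the augmentation ideal and $S_L=CH^*(BL)$. The rings $R(T)$ and $S_T$ are finite free over $R(L)$ and $S_L$ respectively. The projective bundle formula and homotopy invariance give
$$R(T)\otimes_{R(L)}G_n(L,Y)=G_n(T,Y),\qquad S_T\otimes_{S_L}CH_*([Y/L],n)=CH_*([Y/T],n).$$
If $L$ is a block diagonal subgroup of $H=GL_N$ and $Y$ is an $H$-space, faithful flatness then gives $R(L)\otimes_{R(H)}G_n(H,Y)=G_n(L,Y)$. Finally, $G_0(L,Y)/I_LG_0(L,Y)=G_0(Y)$ [Me].

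## 3. Proof of Theorem A

The following lemma is Thomason's concentration argument [Th3].

**Lemma 3.1.** *Let $L\supset T$ be as in (F5), and let $D\to T$ be central in $L$. Let $h\colon X^*(T)\to\Omega^\times$ be the dual map, and $y\colon R(L)\to\Omega$ the induced homomorphism. Let $Y$ be an $L$-space.*

*(a) The pushforward $G_n(L,Y^D)_y\to G_n(L,Y)_y$ is an isomorphism.*

*(b) If $D$ acts trivially on $Y$ and $E$ is an equivariant bundle with no trivial $D$-weight, then $\lambda_{-1}E$ acts invertibly on $G_n(L,Y)_y$.*

*Proof.* The map $R(L)_y\to R(T)_h$ is faithfully flat, so by (F5) we may take $L=T$.

For (a), consider a slice $T/K\times W$ of $Y\setminus Y^D$. The image of $D$ is not contained in $K$. So some character $\chi$ trivial on $K$ has $h(\chi)\ne1$. Then $1-\chi$ is a unit of $R(T)_h$ that kills the groups of the slice. Hence $G_*(T,Y\setminus Y^D)_h=0$.

For (b), the five lemma and Noetherian induction reduce us to a slice, which we may shrink. Then $E$ is a sum of characters $\chi$ with $h(\chi)\neq1$, and $\lambda_{-1}E=\prod(1-\chi)$ is a unit. ∎

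Embed $G\subset H=GL_N$. Put $P=H/G$, a smooth quasi-projective scheme. Put $Y=H\times^GX$, with projection $\pi\colon Y\to P$. Then $BG=[P/H]$ and $\mathcal X=[Y/H]$.

Since $R(H)=\mathbb Z[e_1,\dots,e_N,e_N^{-1}]$, a homomorphism $x\colon R(H)\to\Omega$ is the same as a multiset of $N$ elements of $\Omega^\times$. Let its distinct elements be $\lambda_1,\dots,\lambda_r$, with multiplicities $N_1,\dots,N_r$. They define a homomorphism $D\to H$ with centralizer $L=\prod GL_{N_b}$. Let $y$ be as in Lemma 3.1; it extends $x$.

The map $\operatorname{Spec}R(L)\to\operatorname{Spec}R(H)$ multiplies $r$ monic polynomials. At $y$ these polynomials are pairwise coprime, so the map is étale at $y$.

The stack $\mathcal IBH$ classifies $\Omega^\times$-graded vector bundles of rank $N$. It is thus the disjoint union of the stacks $BL$, one for each $x$. Fix $x$. The parts of $\mathcal IBG$ and $\mathcal I\mathcal X$ over the corresponding component are $[P^D/L]$ and $[Y^D/L]$.

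Let $P_1,\dots,P_m$ be the connected components of the smooth scheme $P^D$. They are $L$-stable. The components of $\mathcal IBG$ over $x$ are the stacks $\mathcal Z_j=[P_j/L]$, and their homomorphisms $z_j$ extend $y$. Put $Y'=\pi^{-1}(P^D)$, so that $[Y'/L]=\coprod_j\mathcal X\times_{BG}\mathcal Z_j$.

**Step 1. The class $[\mathcal O_{P^D}]$ is a unit of $K_0(L,P)_y$.** Let $e\colon P^D\to P$ be the inclusion. After localizing at $y$, both $e_*$ and $e^*e_*$ are bijective, by Lemma 3.1 and (F3). So $e^*$ is a ring isomorphism. It sends $[\mathcal O_{P^D}]$ to the unit $\lambda_{-1}\mathcal N_e^\vee$.

**Step 2. Restriction to $Y'$.** An $H$-equivariant coherent sheaf $\mathcal F$ on $Y$ is flat over $P$. Indeed, after the faithfully flat base change $H\to P$, it becomes the pullback to $H\times X$ of a sheaf on $X$.

Choose a finite $L$-equivariant locally free resolution $E_\bullet\to\mathcal O_{P^D}$ on $P$. Then $\mathcal F\otimes\pi^*E_\bullet\to\mathcal F|_{Y'}$ is an exact sequence of exact functors of $\mathcal F$. By Quillen's additivity theorem, the composite
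$$G_n(L,Y)_y=R(L)_y\otimes_{R(H)}G_n(H,Y)\xrightarrow{\mathrm{res}}G_n(L,Y')_y\longrightarrow G_n(L,Y)_y$$
is multiplication by $[\mathcal O_{P^D}]$. It is bijective by Step 1. The last arrow is bijective by Lemma 3.1(a), because $Y^D\subset Y'$. Hence res is bijective. Using Lemma 3.1(a) again, we obtain isomorphisms
$$R(L)_y\otimes_{R(H)}G_n(\mathcal X)\ \cong\ \bigoplus_jG_n(\mathcal X\times_{BG}\mathcal Z_j)_y\ \cong\ \bigoplus_jG_n(\mathcal X_{z_j})_y.\tag{3.1}$$
When $X$ is a point, this is a ring isomorphism
$$R(L)_y\otimes_{R(H)}R(G)\cong\prod_jR(\mathcal Z_j)_y.\tag{3.2}$$

**Step 3. The fibre over $x$.** The twist $t$ is a ring automorphism of $R(\mathcal Z_j)_\Omega$ with $\operatorname{rank}\circ\,t=z_j$. On $R(L)_\Omega$ it carries the maximal ideal $\mathfrak m_y$ onto $I_L$. By (3.2) and (F5),
$$R(G)\otimes_{R(H),x}\Omega\ \cong\ \prod_jR(\mathcal Z_j)_\Omega/I_L\ =\ \prod_jK_0(P_j)_\Omega.\tag{3.3}$$
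Each $P_j$ is smooth, connected and quasi-projective. So the rank zero ideal of $K_0(P_j)$ is nilpotent. The homomorphisms $R(G)\to\Omega$ extending $x$ are therefore exactly $z_1,\dots,z_m$, and these are distinct. This proves A(1).

By (3.2), $R(\mathcal Z_j)_{z_j}$ is a localization of $R(L)_y\otimes_{R(H)}R(G)$, hence of an étale $R(G)$-algebra. The isomorphisms (3.1) are linear over (3.2). Localizing them at $\ker z_j$ proves A(2). ∎

**Remark 3.2.** Suppose $k$ is algebraically closed and $G$ is smooth. For $p\in P^D(k)$, the map $\operatorname{Lie}L=(\operatorname{Lie}H)^D\to(T_pP)^D$ is surjective. So each $P_j$ is a single $L$-orbit. Thus $\mathcal Z_j=BZ$ and $\mathcal X_{z_j}=[X^D/Z]$, where $Z$ is the centralizer of a homomorphism $D\to G$. For $k=\Omega=\mathbb C$, evaluation at $\mathrm{id}\in D(\mathbb C)$ identifies such homomorphisms with semisimple elements of $G$.

## 4. Riemann–Roch at the augmentation ideal

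In this section all groups and rings have coefficients in $\Omega$, which has characteristic $0$. Let $L$ be a product of general linear groups. When $\Omega=\mathbb C$, let $\mathcal O_L\subset\widehat S_L$ be the ring of convergent power series in the universal Chern classes.

**Proposition 4.1.** *Let $Y$ be an $L$-space.*

*(a) The map $\tau$ identifies the $I_L$-adic completion of $G_n(L,Y)$ with $\widehat{CH}([Y/L],n)$.*

*(b) For $\Omega=\mathbb C$, the module $\mathcal O_L\otimes_{S_L}CH_*([Y/L],n)$ injects into $\widehat{CH}([Y/L],n)$, and $\tau$ maps $\mathcal O_L\otimes_{R(L)}G_n(L,Y)$ isomorphically onto it.*

The map $\tau$ extends to the completion because $\operatorname{ch}(I_L^s)$ lowers dimension by at least $s$.

We first treat $L=T$. Write $R=R(T)$, $I=I_T$, $S=S_T$ and $\mathcal O=\mathcal O_T$. The ring $\mathcal O$ is flat over $S$, and over $R$ through ch. Put
$$M(Y)=G_n(T,Y),\qquad C(Y)=CH_*([Y/T],n),\qquad\widehat C(Y)=\widehat{CH}([Y/T],n).$$
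Statements about these groups are made for all $n$ at once.

**Lemma 4.2.** *Let $T=T'\times T''$ act on $U$, with $T'$ acting trivially and $T''$ acting with finite stabilizers. Put $V=G_n(T'',U)$ and $C''=CH_*([U/T''],n)$. Then*
$$M(U)=R(T')\otimes V,\qquad C(U)=S_{T'}\otimes C'',\qquad\tau=\operatorname{ch}\otimes\tau''.$$
*There is a decomposition $V=\bigoplus_\zeta V_\zeta$, with $V_\zeta$ killed by a power of $\mathfrak m_\zeta$. Here $\zeta$ runs over a finite set, independent of $n$, of torsion points of $\operatorname{Hom}(X^*(T''),\Omega^\times)$. The group $C''$ lives in finitely many degrees. The map $\tau''$ kills $V_\zeta$ for $\zeta\ne1$, and maps $V_1$ isomorphically onto $C''$.*

*Proof.* The displayed formulas are (2.1). By (F2), $V$ is killed by a product of ideals $\ker(R(T'')\to R(K))$ with $K$ finite. This gives the decomposition. For $\zeta\neq1$, the module $V_\zeta$ is killed by an element of nonzero rank. The Chern character of that element is invertible, so $\tau''(V_\zeta)=0$.

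The module $V_1$ is the localization of $V$ at the augmentation ideal, and localization is exact. By the localization sequences and the five lemma, it remains to treat a slice $U=T''/K\times W$.

Choose coordinates in which $K=\prod\mu_{m_b}$. Then $T''/K$ is a product of punctured lines of weights $m_b$. The localization sequences for their origins give
$$C''=CH_*(W,n)[v_1,\dots,v_r]/(m_1v_1,\dots,m_rv_r)=CH_*(W,n).$$
Also $V=R(K)\otimes G_n(W)$, so $V_1=G_n(W)$. Both identifications are given by pullback along $[U/T'']\to BT''\times W\to W$. The first of these maps is smooth with trivial relative tangent bundle. So by (F4) and (2.1), $\tau''$ is identified with the Riemann–Roch isomorphism of $W$. ∎

Let $v'$ denote coordinates for $S_{T'}$. In the situation of the lemma,
$$\widehat{M(U)}\cong V_1[[v']],\qquad\widehat C(U)=C''[[v']],$$
$$\mathcal O\otimes_RM(U)\cong\mathcal O_{T'}\otimes V_1,\qquad\mathcal O\otimes_SC(U)=\mathcal O_{T'}\otimes C''.$$
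Hence Proposition 4.1 holds for $U$.

**The filtration.** Let $Y$ be any $T$-space. List the distinct maximal subtori of its stabilizers as $T_1,\dots,T_m$, in order of nonincreasing dimension. With reduced structures, put
$$F_a=\bigcup_{b\le a}Y^{T_b},\qquad U_a=F_a\setminus F_{a-1}.$$
Then $F_0=\emptyset$ and $F_m=Y_{red}$. The stratum $U_a$ consists of the points whose stabilizer has maximal subtorus $T_a$. So Lemma 4.2 applies to $U_a$, with $T'=T_a$.

The characters trivial on all stabilizers of $U_a$ form a lattice of finite index in $X^*(T/T_a)$. For $b<a$ we have $T_b\not\subset T_a$, so those that are also trivial on $T_b$ form a sublattice of smaller rank. A lattice is not a finite union of sublattices of smaller rank. We can therefore choose a character $\chi_a$ that is trivial on all stabilizers of $U_a$ and nontrivial on every $T_b$ with $b<a$.

**Lemma 4.3.** *The sequences*
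$$0\to M(F_{a-1})\to M(F_a)\to M(U_a)\to0\tag{4.1}$$
*are exact, and so are the corresponding sequences for $C$ and $\widehat C$.*

*Proof.* By (F2), $1-\chi_a$ acts nilpotently on $M(U_a)$, and $c_1(\chi_a)$ acts nilpotently on $C(U_a)$.

Let $b<a$. The module $M(U_b)=R(T_b)\otimes V$ is graded by the torsion-free group $X^*(T_b)$. On it, $\chi_a$ is a bijection of nonzero degree. So $1-\chi_a$ is injective on $M(U_b)$.

On $C(U_b)=S_{T_b}\otimes C''$, the operator $c_1(\chi_a)$ has the form $\ell'+\ell''$. Here $\ell'\in S_{T_b}$ is a nonzero linear form and $\ell''$ is a nilpotent operator on $C''$. The sum of an injective operator and a commuting nilpotent operator is injective. So $c_1(\chi_a)$ is injective on $C(U_b)$.

We now use induction on $a$. By the sequences with smaller index, $1-\chi_a$ is injective on $M(F_{a-1})$. The boundary map $G_{n+1}(T,U_a)\to G_n(T,F_{a-1})$ is $R$-linear, and $1-\chi_a$ is nilpotent on its source. Hence the boundary map is zero for every $n$. The same argument with $c_1(\chi_a)$ applies to $C$. Taking the product over degrees gives the statement for $\widehat C$. ∎

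*Proof of Proposition 4.1(a) for $T$.* For a finitely generated $R$-module $E$, the tower $\{\operatorname{Tor}_1^R(R/I^s,E)\}_s$ is pro-zero, by the Artin–Rees lemma. This property passes to arbitrary direct sums of copies of $E$, and to extensions.

By Lemma 4.2, $M(U_a)$ has a finite filtration in which each graded piece is a direct sum of copies of one module $R/\mathfrak m_\zeta R$. So $M(U_a)$ has this property too. The kernels of $M(F_{a-1})/I^s\to M(F_a)/I^s$ therefore form a pro-zero tower. Since the towers of quotients have surjective transition maps, (4.1) stays exact after completion. Now (a) follows by induction on $a$ and the five lemma.

*Proof of (b) for $T$.* Put $C^{an}=\mathcal O\otimes_SC$. By flatness, $C^{an}$ has short exact sequences as in Lemma 4.3. By induction, $C^{an}(F_a)\to\widehat C(F_a)$ is injective. By the snake lemma, the quotients $Q=\widehat C/C^{an}$ also have such short exact sequences.

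We have $Q(U_b)=C''[[v']]/(\mathcal O_{T_b}\otimes C'')$. A nonzero linear form $\ell'$ in $v'$ is injective on this module. Indeed, we may take $\ell'$ to be a coordinate, and then multiplication by $\ell'$ only shifts the coefficients of a series. As in Lemma 4.3, it follows that $c_1(\chi_a)$ is injective on $Q(U_b)$ for $b<a$, and hence on $Q(F_{a-1})$. The element $\operatorname{ch}(1-\chi_a)$ is $c_1(\chi_a)$ times a unit of $\mathcal O$. So $1-\chi_a$ is injective on $Q(F_{a-1})$.

We claim that the map $\bar\tau\colon M(F_a)\to Q(F_a)$ induced by $\tau$ is zero. By induction it kills $M(F_{a-1})$. Its composite to $Q(U_a)$ is zero by Lemma 4.2. So it comes from an $R$-linear map
$$M(U_a)\to Q(F_{a-1}).$$
The element $1-\chi_a$ is nilpotent on the source and injective on the target. The map is therefore zero, which proves the claim.

Thus $\tau$ defines maps $\mathcal O\otimes_RM(F_a)\to C^{an}(F_a)$. They are isomorphisms by induction, flatness and the five lemma.

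*Proof for general $L$.* The ring $\mathcal O_L$ is the ring of Weyl group invariants in $\mathcal O_T$, so it contains $\operatorname{ch}R(L)$. The maps $\operatorname{Spec}S_T\to\operatorname{Spec}S_L$ and $\operatorname{Spec}R(T)\to\operatorname{Spec}R(L)$ are finite free quotients by the Weyl group. Each has a single point over the base point, and the exponential identifies their germs there equivariantly. Therefore
$$\widehat S_T=S_T\otimes_{S_L}\widehat S_L=R(T)\otimes_{R(L)}\widehat S_L,\qquad\mathcal O_T=S_T\otimes_{S_L}\mathcal O_L=R(T)\otimes_{R(L)}\mathcal O_L .$$
Also $\operatorname{ch}\colon\widehat{R(L)}\cong\widehat S_L$, and $I_L$ and $I_T$ define the same topology on $R(T)$-modules.

By (F5), each module in (a) or (b) for $T$ is obtained from the corresponding module for $L$ by the faithfully flat extension $\widehat S_L\to\widehat S_T$ or $\mathcal O_L\to\mathcal O_T$. By (F4), the map $\tau$ for $T$ is the extension of $\tau$ for $L$, multiplied by $\operatorname{Td}(\operatorname{Lie}L/\operatorname{Lie}T)$. This factor is a unit, and it is convergent when $\Omega=\mathbb C$. Injectivity, surjectivity and equality of images descend along faithfully flat maps. This proves the proposition. ∎

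## 5. Proof of Theorem B

Use the notation of §3, with $x=z|_{R(H)}$.

**Part (1).** Étaleness gives $R(H)_\Omega/\mathfrak m_x^s\cong R(L)_\Omega/\mathfrak m_y^s$. Tensoring (3.1) with this ring and applying $t$, we get
$$G_n(\mathcal X)_\Omega/\mathfrak m_x^s\ \cong\ \bigoplus_jG_n(\mathcal X_{z_j})_\Omega/\mathfrak m_y^s\ \cong\ \bigoplus_jG_n(\mathcal X_{z_j})_\Omega/I_L^s .$$
Each $\mathcal X_{z_j}$ is the quotient of a space by $L$. By Proposition 4.1(a), the maps $\tau_{z_j}$ give an isomorphism
$$\varprojlim_sG_n(\mathcal X)_\Omega/\mathfrak m_x^s\ \cong\ \bigoplus_j\widehat{CH}(\mathcal X_{z_j},n)_\Omega.\tag{5.1}$$

By (3.3), the ideal $\mathfrak m_xR(G)_\Omega$ lies in $\prod_j\mathfrak m_{z_j}$ and contains a power of it. By the Chinese remainder theorem, the left side of (5.1) is the product of the $\mathfrak m_{z_j}$-adic completions. The factors on the two sides correspond, because $\mathfrak m_{z_j}$ acts nilpotently on $G_n(\mathcal X_{z_j})_\Omega/\mathfrak m_y^s$. This proves (1).

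The same argument applied to the first isomorphism of (3.1) shows that res is an isomorphism on completions, for all $n$ and all $X$. For $k=\Omega=\mathbb C$ this was conjectured in [EG08].

**Part (2).** Each of res, $i_*$, $t$ and $\tau$ commutes with proper pushforward and with localization sequences. The formula for $\tau_z(E\alpha)$ follows from the projection formula and (F4).

Let $X$ be smooth, and write $\mathrm{res}\,\alpha=i_*\beta$. Then $\alpha|_{\mathcal X_z}=\lambda_{-1}(\mathcal N^\vee)\beta$ by (F3). The constant term of $\operatorname{ch}_z(\lambda_{-1}\mathcal N^\vee)$ is a product of factors $1-\lambda$ with $\lambda\neq1$, so this class is invertible. Applying $\tau\circ t$ gives the stated formula.

For uniqueness, let $X$ be closed in a smooth $G$-space $X'$. Embed it in $X'\times\mathbb A^1$ at $0$, with trivial action on $\mathbb A^1$. Pushforward along the zero section of a trivial line bundle vanishes. So the boundary map
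$$G_{n+1}\bigl(G,(X'\times\mathbb A^1)\setminus X\bigr)\to G_n(G,X)$$
is surjective. On its source, $\tau_z$ is given by the formula for smooth spaces.

**Part (3).** Étaleness identifies $\mathcal O_x$ with the ring of holomorphic germs at $y$. The map $\operatorname{ch}\circ\,t$ identifies that ring with $\mathcal O_L$. Tensor (3.1) with it, apply $t$, and use Proposition 4.1(b). ∎

## 6. Proof of Theorem C

Put $A=R(H)_{\mathbb Q}$. Let $\mathfrak q\subset A$ be the preimage of $\mathfrak p$, with residue field $\kappa_0$. Let $x=z|_A$, and keep the notation of §3.

The $\lambda_b$ are algebraic over $\kappa_0$, and the values of $z$ lie in $\mathbb Q(\lambda_1,\dots,\lambda_r)$. So $\Omega$ is an algebraic closure of $\kappa_0$. In particular the elements $f_a$ exist, and $A_{\mathfrak q}$ is regular of dimension $N-d$. Let $w_1,\dots,w_{N-d}\in\mathfrak q$ be a regular system of parameters for it.

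Let $E_b$ be the universal bundle of weight $\lambda_b$ on $BL$. Put $S=(S_L)_\Omega$, and let $J$ be its maximal graded ideal. The map $\operatorname{ch}_x=\operatorname{ch}\circ\,t\colon A\to\widehat S$ identifies $\widehat S$ with the completion of $A_\Omega$ at $\mathfrak m_x$.

The group $\Gamma_0=\operatorname{Gal}(\Omega/\kappa_0)$ acts on $\widehat S$, by permuting the $E_b$ and acting on coefficients. It likewise acts on the right side of (5.1). All our constructions are natural in $\Omega$. Hence $\Gamma_0$ fixes $\operatorname{ch}_x(A)$, the classes $u_a\in S$, and the image of $M$.

**Step 1. The elements $\operatorname{ch}_x(w_1),\dots,\operatorname{ch}_x(w_{N-d}),u_1,\dots,u_d$ form a basis of $J\widehat S/J^2\widehat S$.** Define an $\Omega$-linear map $\theta$ from $\widehat S$ to the Kähler differentials of $\Omega$ over $\mathbb Q$. It is the projection to degree one, followed by
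$$c_1(E_b)\mapsto N_b\,d\lambda_b/\lambda_b .$$
For the $l$-th power sum $p_l\in A$ we have
$$\operatorname{ch}_x(p_l)=\sum_bN_b\lambda_b^l+\sum_bl\lambda_b^l\,c_1(E_b)+\cdots.$$
So $\theta(\operatorname{ch}_xf)=d(x(f))$ for $f=p_l$. Both sides are derivations in $f$, and $A$ is a localization of $\mathbb Q[p_1,\dots,p_N]$. Thus the identity holds for all $f\in A$.

It follows that $\theta$ kills each $\operatorname{ch}_x(w_c)$, and sends the $u_a$ to the linearly independent forms $d(x(f_a))$. Moreover, the $w_c$ are linearly independent in $\mathfrak m_x/\mathfrak m_x^2$, because the conormal sequence of $A_{\mathfrak q}\to\kappa_0$ is left exact in characteristic $0$. This gives $N$ independent elements in a space of dimension $N$.

**Step 2. Galois descent.** By Step 1, $\bar S=\widehat S/(u_1,\dots,u_d)$ is a complete regular local ring with residue field $\Omega$ and regular parameters $w_c$.

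Write $\widehat{A_{\mathfrak q}}=\kappa_0'[[w]]$, where $\kappa_0'$ is a coefficient field. By Hensel's lemma, the algebraic closure $\Omega'$ of $\kappa_0'$ in $\bar S$ maps isomorphically onto $\Omega$. So $\bar S=\Omega'[[w]]$. The group $\Gamma_0$ fixes $\widehat{A_{\mathfrak q}}$ pointwise, so it preserves $\Omega'$ and acts on it as $\operatorname{Gal}(\Omega'/\kappa_0')$. Therefore
$$\bar S/J^s\bar S=(A_{\mathfrak q}/\mathfrak q^s)\otimes_{\kappa_0'}\Omega',\qquad(M\otimes_A\bar S/J^s\bar S)^{\Gamma_0}=M_{\mathfrak q}/\mathfrak q^sM_{\mathfrak q}.$$

Since $\mathfrak m_x$ is finitely generated, any module and its $\mathfrak m_x$-adic completion have the same quotient by $\mathfrak m_x^s$. Reducing (5.1) modulo $(J^s,u_1,\dots,u_d)$ and taking invariants gives
$$M_{\mathfrak q}/\mathfrak q^sM_{\mathfrak q}\cong\Bigl(\bigoplus_j\widehat{CH}(\mathcal X_{z_j},n)_\Omega/(J^s,u)\Bigr)^{\Gamma_0}.\tag{6.1}$$

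**Step 3. The factor at $\mathfrak p$.** By (3.3), the ring $R(G)_{\mathbb Q}\otimes_A\kappa_0$ has nilpotent nilradical and finitely many primes, all maximal. These primes correspond to the $\Gamma_0$-orbits on $\{z_j\}$. Both sides of (6.1) decompose accordingly. The prime $\mathfrak p$ corresponds to the orbit of $z$, whose stabilizer is $\Gamma$. Thus
$$M_{\mathfrak p}/\mathfrak q^sM_{\mathfrak p}\cong\bigl(\widehat{CH}(\mathcal X_z,n)_\Omega/(J^s,u)\bigr)^\Gamma .$$

By the nilpotence just noted, $\mathfrak q$ and $\mathfrak p$ define the same topology on $M_{\mathfrak p}$. The ideal $(J^s,u)$ has finitely many homogeneous generators, so the quotient on the right is computed degree by degree. In each fixed degree, $J^s$ contributes nothing for large $s$. Passing to the limit over $s$ proves the theorem. ∎

## 7. Proof of Theorem D

Use the notation of §1.3 and §4, with $\Omega=\mathbb C$. Let $\mathscr M(Y)$ be the sheaf on the complex manifold $T^\vee$ associated with the presheaf $B\mapsto\mathcal O(B)\otimes_RM(Y)$. Its stalk at $h$ is $\mathcal O_{T^\vee,h}\otimes_RM(Y)$.

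By Lemma 3.1(a) and Proposition 4.1(b), $\tau_h$ extends to an isomorphism
$$\tau_h\colon\mathscr M(Y)_h\xrightarrow{\ \sim\ }\mathcal O_0\otimes_SC(Y^h),\qquad\tau_h(f\mu)=f(he^v)\,\tau_h(\mu).\tag{7.1}$$

Stratify $Y$ by slices. For each stabilizer $K$, fix a finite generating set of $X^*(T/K)$. A slice lies in $Y^h$ exactly when $h(\chi)=1$ for all its generators $\chi$. Fix $h$. For small $\xi$, each of these finitely many characters satisfies
$$(he^\xi)(\chi)=1\iff h(\chi)=1\ \text{ and }\ \xi(\chi)=0.\tag{7.2}$$
Hence $Y^{he^\xi}\subset Y^h$, and $T_\xi$ acts trivially on $Y^{he^\xi}$, as stated in §1.3.

Each slice of $Y^h\setminus Y^{he^\xi}$ has a generator $\chi$ with $\xi(\chi)\ne0$. Then $c_1(\chi)$ is a unit of $\mathcal O_\xi$. By (F2),
$$j_*\colon\mathcal O_\xi\otimes_SC(Y^{he^\xi})\to\mathcal O_\xi\otimes_SC(Y^h)\quad\text{is an isomorphism.}\tag{7.3}$$

**Lemma 7.1.** *Let $\mu$ be a section of $\mathscr M(Y)$ near $h$. For all small $\xi$,*
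$$\operatorname{germ}_\xi(\tau_h\mu)=j_*\sigma_\xi(\tau_{he^\xi}\mu).$$

*Proof.* Both sides are additive and commute with closed pushforward. Multiplying $\mu$ by a holomorphic function $f$ multiplies both sides by $f(he^v)$. By Lemma 3.1(a), we may therefore assume that $Y=Y^h$ and $\mu\in M(Y)$.

For small $\xi$ put $Y'=Y^{he^\xi}$. For each slice outside $Y'$, choose a generator $\chi$ with $(he^\xi)(\chi)\neq1$. Let $f$ be the product of the elements $1-\chi$. Then $f(he^\xi)\ne0$, and $f$ kills $M(Y\setminus Y')$. So $f\mu=j_*\beta$ for some $\beta\in M(Y')$.

Only finitely many pairs $(Y',f)$ occur as $\xi$ varies. It is thus enough to fix one pair and one $\beta$, and to treat the small $\xi$ that give this pair. Since $f(he^v)$ is a unit of $\mathcal O_\xi$, it suffices to prove the identity for $\beta$ on $Y'$.

Let $K$ be the intersection of the stabilizers on $Y'$, and let $T'$ be its maximal subtorus. Then $K$ acts trivially on $Y'$ and contains $K_h$ and $K_{he^\xi}$, while $T'$ contains $T_\xi$. After decomposing $\beta$ into $K$-weights and multiplying by characters of $T$, we may assume that $\beta$ has trivial $K$-weight.

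Both twists then fix $\beta$, so $\tau_h\beta=\tau_{he^\xi}\beta=\tau\beta$. Moreover, $\beta$ comes from $G_n(T/T',Y')$. Apply (2.1), and Proposition 4.1(b) for $T/T'$. We get $\tau\beta=\sum g_lc_l$, where the $c_l$ are $T/T'$-equivariant classes and the $g_l$ are convergent series in the first Chern classes of characters of $T/T'$. Since $T_\xi\subset T'$, we have $g_l(v-\xi)=g_l(v)$. This is the required identity. ∎

**Corollary 7.2.** *The maps $\tau_h$ identify the global sections of $\mathscr M(Y)$ with the bouquets.*

*Proof.* A section gives a bouquet by Lemma 7.1, and it is determined by that bouquet by (7.1). Conversely, let $\gamma$ be a bouquet. Represent $\tau_h^{-1}\gamma_h$ by a section $\mu$ near $h$. By (1.1), Lemma 7.1 and (7.3), we have $\tau_{he^\xi}\mu=\gamma_{he^\xi}$ for all small $\xi$. So the germs $\tau_h^{-1}\gamma_h$ form a global section. ∎

*Proof of D(1).* By flatness, (4.1) gives exact sequences of sheaves
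$$0\to\mathscr M(F_{a-1})\to\mathscr M(F_a)\to\mathscr M(U_a)\to0.$$
Write $T=T'\times T''$ with $T'=T_a$. By Lemma 4.2, $\mathscr M(U_a)$ is the direct sum over $\zeta$ of the sheaves $\mathcal O_{T'^\vee}\otimes_{\mathbb C}V_\zeta$, each supported on $T'^\vee\times\{\zeta\}$.

*Injectivity.* Let $0\ne\alpha\in M(Y)$. Take the least $a$ with $\alpha\in M(F_a)$. The image of $\alpha$ in some summand $R(T')\otimes V_\zeta$ of $M(U_a)$ is nonzero. Its germ at $h=(1,\zeta)$ is then nonzero, so $\tau_h\alpha\ne0$ by (7.1). The points $(1,\zeta)$ have finite order and lie in a finite set independent of $n$.

*The image is rational.* Let $U$ be as in Lemma 4.2. By that lemma, $\tau$ maps the localization $M(U)_I$ onto the set of finite sums of terms $f(e^v)c$, with $f\in R_I$ and $c\in C''$. For $\alpha\in M(Y)$, the class $\tau_h\alpha$ lies in $\tau(M(Y^h)_I)$. Restricting to $U=Y^h_\circ$ shows that the bouquet of $\alpha$ is rational.

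*Surjectivity.* Let $\mu$ be a global section of $\mathscr M(F_a)\subset\mathscr M(Y)$ whose bouquet $\gamma$ is rational. We show by induction on $a$ that $\mu\in M(F_a)$. The case $a=0$ is trivial.

Let $\bar\mu$ be the image of $\mu$ in $\mathscr M(U_a)$, and fix $\zeta$. In a basis of $V_\zeta$, the $\zeta$-component of $\bar\mu$ is a family of holomorphic functions on $T'^\vee$. Locally, all but finitely many of them vanish. Since $T'^\vee$ is connected, the identity theorem shows that all but finitely many vanish everywhere.

Choose $h'\in T'^\vee$ that is injective on $X^*(T')$, and put $h=(h',\zeta)$. As $\zeta$ has finite order, $\ker h$ is a subgroup of finite index in $X^*(T/T')$. So $T'$ is the maximal subtorus of $K_h$. Consequently
$$Y^h\subset F_a,\qquad Y^h_\circ=U_a^h,\qquad\gamma_h|_{Y^h_\circ}=\tau_h(\bar\mu).$$
By the description of $\tau(M(U)_I)$ above, rationality of $\gamma$ puts this class in $\tau(M(U_a^h)_I)=\tau_h(M(U_a)_h)$. By (7.1), the germ of $\bar\mu$ at $h$ lies in the algebraic localization $M(U_a)_h$.

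Our finitely many holomorphic functions are thus rational near $h'$, and hence rational everywhere. A rational function that is holomorphic on all of $T'^\vee$ is a Laurent polynomial. This holds for every $\zeta$, so $\bar\mu\in M(U_a)$.

Lift $\bar\mu$ to $\alpha\in M(F_a)$ using (4.1). Then $\mu-\alpha$ is a section of $\mathscr M(F_{a-1})$ whose bouquet is rational. By induction it lies in $M(F_{a-1})$. Taking $a=m$ and using Corollary 7.2 proves surjectivity.

*Proof of D(2).* We have $G_n(G,X)=G_n(H,Y)$. By (F5),
$$G_n(T,Y)=R(T)\otimes_{R(H)}G_n(H,Y),$$
with $\mathfrak S_N$ acting on the first factor. Since $R(T)^{\mathfrak S_N}=R(H)$, averaging gives $G_n(G,X)_{\mathbb C}=G_n(T,Y)_{\mathbb C}^{\mathfrak S_N}$.

By transport of structure, the injection $(\tau_h)_h\colon G_n(T,Y)_{\mathbb C}\to\prod_h\widehat C(Y^h)$ is equivariant for $\mathfrak S_N\times\operatorname{Aut}(\mathbb C)$. Its image $\mathfrak B_n(Y)$ is therefore stable under this group. Taking invariants gives both isomorphisms, because the fixed field of $\operatorname{Aut}(\mathbb C)$ is $\mathbb Q$. Compatibility with proper pushforward follows from Theorem B(2). ∎
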